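\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand\theassumption{M}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathds{1}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the characterization of probabilistic risk aversion for generalized rank-dependent functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Wang and Wu states that a generalized rank-dependent function is quasi-convex in probabilistic mixtures exactly when its distortion function is convex or is that of a scaled quantile-spread mixture. The theorem needs only three outcomes, and it assumes neither monotonicity nor continuity. We give a short and self-contained proof in the same generality. Necessity follows from two elementary lemmas on the excess of the distortion function over a chord, and a single estimate handles kinks, jumps and endpoints together. Sufficiency follows from a pointwise comparison of integrands. The only outside result we use is that a convex function on an open interval is the integral of its derivative.
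\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

In the dual utility model (\cite{Y87}) and the rank-dependent utility model (\cite{Q82}), attitudes towards probabilities are described by a distortion function. One such attitude is \emph{probabilistic risk aversion} (\cite{W94}), under which a mixture of two lotteries is never strictly better than both. For a numerical representation of the preference, this is quasi-convexity on a set of distributions.

When the distortion function is strictly increasing, probabilistic risk aversion amounts to its convexity; see \cite{W94} and \cite{WY21}. The general case was settled by \citet[Theorem 2]{WW25}, whose generalized rank-dependent functions also cover the non-monotone signed Choquet functions of \cite{WWW20}. They showed that the only nonconvex possibilities are certain step functions, which correspond to scaled quantile-spread mixtures.

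To our knowledge, theirs is the only proof of this theorem. Its necessity part invokes two theorems of \cite{DK82}, on the continuity and on the convexity of the terms of a quasi-convex sum. It then extends an inequality of \cite{W94} for an index of local convexity, and studies the limit of this index at a kink with finite or infinite one-sided derivatives. Further constructions deal with a jump at $0$, a jump at $1$, and the values of a step function at its jumps. The sufficiency part uses the convex level sets of mixed quantiles (\cite{WW20}).

The aim of this paper is to prove the full theorem without these tools and constructions. For necessity, we subtract a chord from the distortion function and look at points where the excess is \emph{nearly} maximal. Such points always exist, so continuity never has to be established. Once the nonconvexity is confined to one point, the excess falls at least linearly with the distance from that point, whether it is a kink, a jump or an endpoint. This bound, inequality \eqref{eq:tent} below, replaces the case analysis.

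Several ingredients come from earlier work. From \cite{WW25} we keep the reduction to a function of two probabilities, the observation that mixing can only lower an asymmetric spread, and the plan of isolating one exceptional point and proving constancy on each side of it; see \cite{WY19} for a related approach to strictly increasing functions. Our Lemma \ref{lem:split} is a closed-interval form of the classical result that a quasi-convex sum has at most one nonconvex term (\cite{Y77}; \citet[Theorem 2]{DK82}; \cite{CL86}). Subtracting chords and testing along a line on which the linear parts cancel are ideas from that literature; see also \citet[Section 2.2]{ABM22}. Our contributions are the brief boundary argument for Lemma \ref{lem:split}, the unified estimate in Lemma \ref{lem:flat}, and the pointwise proof of sufficiency.

Section \ref{sec:2} fixes the notation. In Section \ref{sec:3} we prove sufficiency and state the theorem. Necessity is proved in Section \ref{sec:4}, and Section \ref{sec:5} contains closing comments.

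\section{Preliminaries}\label{sec:2}

\subsection{Quasi-convexity and generalized rank-dependent functions}

We work in the setting of \cite{WW25}. A distribution is a probability measure on $\R$, $\delta_x$ is the point mass at $x$, and $\M_c$ is the set of distributions with compact support. Monotonicity is meant in the weak sense. For a convex set $\M$ of distributions, $\rho:\M\to\R$ is \emph{p-quasi-convex} if
$$
\rho(\lambda F+(1-\lambda)G)\le\max\{\rho(F),\rho(G)\}\quad\mbox{for all $F,G\in\M$ and $\lambda\in[0,1]$.}
$$

Let $\cH^{\rm BV}$ be the set of \emph{distortion functions}, that is, functions $h:[0,1]\to\R$ of bounded variation with $h(0)=0$. For a measurable $v:\R\to\R$, write $\bar F_v(x)=F(\{t:v(t)>x\})$, which is decreasing in $x$. The \emph{generalized rank-dependent function} associated with $h\in\cH^{\rm BV}$ and $v$ is
\begin{equation}\label{eq:R}
R_{h,v}(F)=\int_{\R}\left(h(\bar F_v(x))-h(1)\id_{\{x<0\}}\right)\mathrm dx,\qquad F\in\M.
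\end{equation}
By definition $R_{h,v}$ is real-valued, so $v$ always ranges over the measurable functions for which \eqref{eq:R} is finite on $\M$. If $\M\subseteq\M_c$, these include all locally bounded ones. When $v$ is the identity, $R_{h,v}$ is the \emph{signed Choquet function} $I_h$.

\begin{assumption}\label{assm}
The set $\M\subseteq\M_c$ is convex and contains three distinct point masses.
\end{assumption}

Let $\mathcal V_{\M}$ consist of those $v$ for which there are $\delta_x,\delta_y,\delta_z\in\M$ with $v(x)>v(y)>v(z)$. Under Assumption \ref{assm}, it contains the identity.

We use one standard fact without proof. A real convex function on an open interval is differentiable outside a countable set, and its increments are the integrals of its derivative (\citet[Theorem 25.3 and Corollary 24.2.1]{R70}). In particular, if it is not constant, then it has a nonzero derivative at some point.

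\subsection{Two classes of distortion functions}

Let $\cH^{\rm CX}$ be the set of convex members of $\cH^{\rm BV}$. For the second class, let $Q_\beta^-$ and $Q_\beta^+$ be the left and right quantiles at level $\beta\in(0,1)$. At level $0$ both stand for the essential infimum $Q_0$, and at level $1$ both stand for the essential supremum $Q_1$. With the \emph{mixed quantile} $Q_\beta^c=cQ_\beta^++(1-c)Q_\beta^-$, a \emph{scaled quantile-spread mixture} is a mapping
\begin{equation}\label{eq:QSM}
aQ_0-bQ_1+kQ_{1-\alpha}^c,\qquad a,b\ge0,\quad \alpha,c\in[0,1],\quad k\in\R.
\end{equation}
The part $aQ_0-bQ_1$ is called an \emph{asymmetric spread}. Since $c$ has no effect when $\alpha\in\{0,1\}$, we agree that $c=0$ if $\alpha=0$ and $c=1$ if $\alpha=1$.

The distortion function of $Q^-_{1-\alpha}$ is $\id_{\{p>\alpha\}}$ for $\alpha<1$, and that of $Q^+_{1-\alpha}$ is $\id_{\{p\ge\alpha\}}$ for $\alpha>0$. Hence \eqref{eq:QSM} equals $I_h$ with
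\begin{equation}\label{eq:hQSM}
h(p)=a\id_{\{p=1\}}-b\id_{\{p>0\}}+k\left(c\id_{\{p=\alpha\}}+\id_{\{p>\alpha\}}\right),\qquad p\in[0,1].
\end{equation}
The set of all functions \eqref{eq:hQSM} is denoted by $\cH^{\rm QSM}$.

\section{P-quasi-convexity of generalized rank-dependent functions}\label{sec:3}

\subsection{Sufficiency of the two classes}

We first show that both classes give p-quasi-convexity, by comparing the integrands in \eqref{eq:R}.

\begin{proposition}\label{prop:suff}
If $h\in\cH^{\rm CX}\cup\cH^{\rm QSM}$ and $\M$ is convex, then $R_{h,v}$ is p-quasi-convex on $\M$ for every $v$.
\end{proposition}

\begin{proof}
Let $H=\lambda F+(1-\lambda)G$ with $F,G\in\M$ and $\lambda\in(0,1)$. Dropping the subscript $v$, we have $\bar H=\lambda\bar F+(1-\lambda)\bar G$. If $h$ is convex, then $h\circ\bar H\le\lambda h\circ\bar F+(1-\lambda)h\circ\bar G$, and the claim follows from \eqref{eq:R}.

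Now let $h$ be as in \eqref{eq:hQSM}. Write $h(p)=s(p)+\phi(\sgn(p-\alpha))$, where $s(p)=a\id_{\{p=1\}}-b\id_{\{p>0\}}$ and $\phi$ is the monotone function taking $-1,0,1$ to $0,kc,k$. At each $x$, either $\bar F(x)=\bar G(x)=\bar H(x)$, or $\bar H(x)$ lies in $(0,1)$, where $s$ takes its minimum value. Thus
\begin{equation}\label{eq:and}
s\circ\bar H\le s\circ\bar F\quad\mbox{and}\quad s\circ\bar H\le s\circ\bar G.
\end{equation}
Put $\sigma_F=\sgn(\bar F-\alpha)$, and define $\sigma_G$ and $\sigma_H$ likewise. We claim that
\begin{equation}\label{eq:or}
\phi\circ\sigma_H\le\phi\circ\sigma_F\mbox{ on $\R$}\quad\mbox{or}\quad\phi\circ\sigma_H\le\phi\circ\sigma_G\mbox{ on $\R$}.
\end{equation}
At every point, $\sigma_H$ lies between $\sigma_F$ and $\sigma_G$. As $\phi$ is monotone, \eqref{eq:or} holds if $\sigma_F\le\sigma_G$ on $\R$ or $\sigma_G\le\sigma_F$ on $\R$. Otherwise, after possibly exchanging $F$ and $G$, there are $x<y$ with
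$$
\sigma_G(x)>\sigma_F(x)\ge\sigma_F(y)>\sigma_G(y).
$$
These four numbers must be $1,0,0,-1$. Hence $\bar G>\alpha$ and $\bar F\ge\alpha$ to the left of $x$, $\bar F=\alpha$ on $[x,y]$, and $\bar G<\alpha$ and $\bar F\le\alpha$ to the right of $y$. So $\sigma_H=\sigma_G$, and \eqref{eq:or} holds again.

By \eqref{eq:and} and \eqref{eq:or}, one of $h\circ\bar F$ and $h\circ\bar G$ dominates $h\circ\bar H$ on all of $\R$. Integration gives $R_{h,v}(H)\le\max\{R_{h,v}(F),R_{h,v}(G)\}$.
\end{proof}

\subsection{The main result and the case of rank-dependent utilities}

The theorem below is Theorem 2 of \cite{WW25}. It says that no other distortion function is possible once there are three outcomes.

\begin{theorem}\label{th:main}
Under Assumption \ref{assm}, the following are equivalent for $h\in\cH^{\rm BV}$.
\begin{itemize}
\item[(i)] $h\in\cH^{\rm CX}\cup\cH^{\rm QSM}$.
\item[(ii)] $I_h$ is p-quasi-convex on $\M$.
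\item[(iii)] For some $v\in\mathcal V_{\M}$, $R_{h,v}$ is p-quasi-convex on $\M$.
\item[(iv)] For every $v$, $R_{h,v}$ is p-quasi-convex on $\M$.
\end{itemize}
\end{theorem}

For dual and rank-dependent utilities, it takes the following form (\citet[Theorem 1]{WW25}).

\begin{corollary}\label{cor:RDU}
If in addition $h$ is increasing and $h(1)=1$, then (i)--(iv) hold if and only if $h$ is convex or $I_h=kQ_\beta^c+(1-k)Q_0$ for some $\beta,c,k\in[0,1]$.
\end{corollary}

\section{Proofs of Theorem \ref{th:main} and its corollary}\label{sec:4}

\subsection{Reduction to two probabilities}

Proposition \ref{prop:suff} gives (i) $\Rightarrow$ (iv), and taking $v$ to be the identity gives (iv) $\Rightarrow$ (ii) $\Rightarrow$ (iii). Only (iii) $\Rightarrow$ (i) remains.

Assume (iii), and take $\delta_x,\delta_y,\delta_z\in\M$ such that $A=v(x)-v(y)$ and $B=v(y)-v(z)$ are positive. On the triangle $T=\{(p,q):0\le p\le q\le1\}$, define
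$$
\pi(p,q)=Ah(p)+Bh(q).
$$
The distribution $F_{p,q}=p\delta_x+(q-p)\delta_y+(1-q)\delta_z\in\M$ is affine in $(p,q)\in T$, and \eqref{eq:R} gives $R_{h,v}(F_{p,q})=v(z)h(1)+\pi(p,q)$. Therefore $\pi$ is quasi-convex on $T$: at no point of a segment in $T$ is $\pi$ larger than at both ends. Since $\pi(p,p)=(A+B)h(p)$, the function $h$ is quasi-convex as well. In particular, $h\le\max\{h(0),h(1)\}$.

For a nondegenerate closed interval $J\subseteq[0,1]$, let $\ell_J$ be the affine function that agrees with $h$ at the endpoints of $J$, and set
$$
e_J=h-\ell_J,\qquad m_J=\sup_{p\in J}e_J(p).
$$
The excess $e_J$ vanishes at the endpoints of $J$, and $0\le m_J<\infty$ because $h$ is bounded above. By the definition of convexity, $h$ is nonconvex on an interval if and only if that interval contains some $J$ with $m_J>0$.

\subsection{Two lemmas on the excess over a chord}

The first lemma will confine the nonconvexity of $h$ to one point.

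\begin{lemma}\label{lem:split}
Suppose that $\pi$ is quasi-convex on $T$. For every $t\in[0,1]$, $h$ is convex on $[0,t]$ or on $[t,1]$.
\end{lemma}

\begin{proof}
Otherwise there are $J\subseteq[0,t]$ and $K\subseteq[t,1]$ with $m_J,m_K>0$. On the rectangle $J\times K\subseteq T$, write $\pi=E+L$, where
$$
E(p,q)=Ae_J(p)+Be_K(q)\quad\mbox{and}\quad L(p,q)=A\ell_J(p)+B\ell_K(q).
$$
On the boundary of the rectangle one term of $E$ vanishes, so there $E\le\max\{Am_J,Bm_K\}$. The supremum of $E$ over the rectangle is the strictly larger number $Am_J+Bm_K$. Hence $E$ is larger at some interior point than at every boundary point. As $L$ is affine, it is constant on a line through this point. The line cuts the rectangle in a segment, and $\pi$ is larger at the chosen point than at both ends of the segment. This contradicts quasi-convexity.
\end{proof}

The second lemma shows that nonconvexity at one point forces $h$ to be flat elsewhere. The point may be $0$ or $1$; conditions on an empty interval are void.

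\begin{lemma}\label{lem:flat}
Suppose that $\pi$ is quasi-convex on $T$, and let $\alpha\in[0,1]$. If $h$ is convex on $[0,\alpha)$ and on $(\alpha,1]$ but not on $[0,1]$, then $h$ is constant on $(0,\alpha)$ and on $(\alpha,1)$.
\end{lemma}

\begin{proof}
Take $J=[p_1,p_2]$ with $m_J>0$, and write $\ell,e,m$ for $\ell_J,e_J,m_J$. Necessarily $\alpha\in J$. For $\alpha<r<p\le p_2$, convexity of $e$ on $[r,p_2]$ and $e(p_2)=0$ give
$$
e(p)\le\Big(1-\frac{p-r}{p_2-r}\Big)e(r)\le m\big(1-(p-r)\big).
$$
Letting $r\downarrow\alpha$, and arguing symmetrically to the left of $\alpha$, we obtain
\begin{equation}\label{eq:tent}
e(p)\le m\big(1-|p-\alpha|\big)\quad\mbox{for all }p\in J,
\end{equation}
the case $p=\alpha$ being trivial.

For $\epsilon\in(0,1/2)$, choose $p_\epsilon\in J$ with $e(p_\epsilon)>m(1-\epsilon)$. By \eqref{eq:tent}, $|p_\epsilon-\alpha|<\epsilon$, so $p_\epsilon$ lies in $J_\epsilon=J\cap[\alpha-2\epsilon,\alpha+2\epsilon]$. An endpoint $r$ of $J_\epsilon$ satisfies $e(r)=0$ or $|r-\alpha|=2\epsilon$, and in either case $e(r)\le m(1-2\epsilon)$. Thus
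\begin{equation}\label{eq:drop}
e(r)-e(p_\epsilon)<-m\epsilon\quad\mbox{at both endpoints $r$ of $J_\epsilon$.}
\end{equation}

Suppose that $h$ is not constant on $(\alpha,1)$. Being convex there, it has a derivative $h'(q)\ne0$ at some $q\in(\alpha,1)$. Fix this $q$, let $\ell'$ be the slope of $\ell$, and put
$$
q_r=q-\frac{A\ell'}{Bh'(q)}\,(r-p_\epsilon),\qquad r\in J_\epsilon.
$$
As $\epsilon\downarrow0$, we have $r=\alpha+O(\epsilon)$ and $q_r=q+O(\epsilon)$ uniformly in $r\in J_\epsilon$. So for small $\epsilon$, the points $(r,q_r)$ form a segment in $T$ through $(p_\epsilon,q)$. At both of its ends, the choice of $q_r$ and \eqref{eq:drop} give
\begin{align*}
\pi(r,q_r)-\pi(p_\epsilon,q)&=A\big(e(r)-e(p_\epsilon)\big)+B\big(h(q_r)-h(q)-h'(q)(q_r-q)\big)\\
&\le-Am\epsilon+o(\epsilon).
\end{align*}
This is negative for small $\epsilon$, contradicting quasi-convexity. Hence $h$ is constant on $(\alpha,1)$. For $(0,\alpha)$, exchange $A$ and $B$ in the formulas and use the points $(q_r,r)$.
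\end{proof}

\subsection{Completing the proofs}

It remains to read off the parameters in \eqref{eq:hQSM}.

\begin{proof}[Proof of (iii) $\Rightarrow$ (i) in Theorem \ref{th:main}]
Suppose that $h$ is not convex, and let
$$
\alpha=\sup\{t\in[0,1]:h\mbox{ is convex on }[0,t]\}.
$$
Then $h$ is convex on $[0,\alpha)$. By Lemma \ref{lem:split}, it is convex on $[t,1]$ for each $t>\alpha$, and hence on $(\alpha,1]$. By Lemma \ref{lem:flat}, $h$ equals a constant $u$ on $(0,\alpha)$ and a constant $w$ on $(\alpha,1)$. We set $u=h(0)$ if $\alpha=0$, and $w=h(1)$ if $\alpha=1$.

A convex function that is constant in the interior of a nondegenerate interval cannot be smaller at an endpoint. This gives $u\le h(0)=0$ and $w\le h(1)$. If $0<\alpha<1$, the same observation and Lemma \ref{lem:split} with $t=\alpha$ give $h(\alpha)\ge\min\{u,w\}$, while quasi-convexity of $h$ gives $h(\alpha)\le\max\{u,w\}$. Therefore $h(\alpha)=u+c(w-u)$ for some $c\in[0,1]$. This also holds for $\alpha=0$ with $c=0$, and for $\alpha=1$ with $c=1$. Thus $h$ has the form \eqref{eq:hQSM} with
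\begin{equation}\label{eq:par}
a=h(1)-w\ge0,\qquad b=-u\ge0,\qquad k=w-u,
\end{equation}
and so $h\in\cH^{\rm QSM}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:RDU}]
Each of the two stated conditions implies (i). Conversely, suppose that (iii) holds and $h$ is not convex. Since $0\le h\le1$, \eqref{eq:par} gives $b=u=0$, $k=w\in[0,1]$ and $a=1-k$. Now use \eqref{eq:QSM} with $\beta=1-\alpha$.
\end{proof}

\begin{remark}
Bounded variation is not used in the analysis of $\pi$. Any $h:[0,1]\to\R$ with $h(0)=0$ for which $Ah(p)+Bh(q)$ is quasi-convex on $T$, for one pair $A,B>0$, is therefore convex or of the form \eqref{eq:hQSM}. Likewise, Proposition \ref{prop:suff} does not use compact supports, so it applies to unbounded distributions whenever $R_{h,v}$ is finite.
\end{remark}

\section{Conclusion}\label{sec:5}

The characterization of \cite{WW25} follows from testing quasi-convexity along a line on which linear parts cancel, and the test is needed only twice. Used with two chords, it confines the nonconvexity of the distortion function to one point (Lemma \ref{lem:split}). Used with a chord and a tangent, it shows that the first-order drop near that point cannot be offset wherever the derivative is nonzero (Lemma \ref{lem:flat}). Only convex functions and the step functions \eqref{eq:hQSM} remain, and both kinds yield probabilistic risk aversion (Proposition \ref{prop:suff}).

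\begin{thebibliography}{99}

\bibitem[Ararat et al.(2022)]{ABM22}
Ararat, \c{C}., Bilir, B. and Mastrogiacomo, E. (2022). Decomposable sums and their implications on naturally quasiconvex risk measures. arXiv:2201.05686.

\bibitem[Crouzeix and Lindberg(1986)]{CL86}
Crouzeix, J.-P. and Lindberg, P. O. (1986). Additively decomposed quasiconvex functions. \emph{Mathematical Programming}, \textbf{35}, 42--57.

\bibitem[Debreu and Koopmans(1982)]{DK82}
Debreu, G. and Koopmans, T. C. (1982). Additively decomposed quasiconvex functions. \emph{Mathematical Programming}, \textbf{24}, 1--38.

\bibitem[Quiggin(1982)]{Q82}
Quiggin, J. (1982). A theory of anticipated utility. \emph{Journal of Economic Behavior and Organization}, \textbf{3}, 323--343.

\bibitem[Rockafellar(1970)]{R70}
Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University Press.

\bibitem[Wakker(1994)]{W94}
Wakker, P. P. (1994). Separating marginal utility and probabilistic risk aversion. \emph{Theory and Decision}, \textbf{36}, 1--44.

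\bibitem[Wakker and Yang(2019)]{WY19}
Wakker, P. P. and Yang, J. (2019). A powerful tool for analyzing concave/convex utility and weighting functions. \emph{Journal of Economic Theory}, \textbf{181}, 143--159.

\bibitem[Wakker and Yang(2021)]{WY21}
Wakker, P. P. and Yang, J. (2021). Concave/convex weighting and utility functions for risk: A new light on classical theorems. \emph{Insurance: Mathematics and Economics}, \textbf{100}, 429--435.

\bibitem[Wang and Wei(2020)]{WW20}
Wang, R. and Wei, Y. (2020). Risk functionals with convex level sets. \emph{Mathematical Finance}, \textbf{30}, 1337--1367.

\bibitem[Wang et al.(2020)]{WWW20}
Wang, R., Wei, Y. and Willmot, G. E. (2020). Characterization, robustness, and aggregation of signed Choquet integrals. \emph{Mathematics of Operations Research}, \textbf{45}, 993--1015.

\bibitem[Wang and Wu(2025)]{WW25}
Wang, R. and Wu, Q. (2025). Probabilistic risk aversion for generalized rank-dependent functions. \emph{Economic Theory}. arXiv:2209.03425.

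\bibitem[Yaari(1977)]{Y77}
Yaari, M. E. (1977). A note on separability and quasiconcavity. \emph{Econometrica}, \textbf{45}, 1183--1186.

\bibitem[Yaari(1987)]{Y87}
Yaari, M. E. (1987). The dual theory of choice under risk. \emph{Econometrica}, \textbf{55}, 95--115.

\end{thebibliography}

\end{document}
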